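\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\hf}{\frac12}
\newcommand{\tensor}{\otimes}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\inprod}[2]{\langle #1,#2\rangle}
\newcommand{\ph}[5]{\,{}_{#1}\varphi_{#2}\!\left(\genfrac{.}{.}{0pt}{}{#3}{#4}\,;#5\right)}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
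\newcommand{\scc}{\mathsf c}
\newcommand{\sd}{\mathsf d}
\numberwithin{equation}{section}

\begin{document}
\title{Tensor products and Racah coefficients for quantum $\mathrm{SU}(1,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For real $q$ a tensor product of irreducible $*$-representations of $\U_q(\su(1,1))$ need not have a decomposition, because the Casimir operator need not be essentially self-adjoint. We use representations whose positive and negative weights are glued together at $0$ and at $\infty$. For tempered representations with half-integral weights we construct a tensor product, prove that it is associative and multiplicity free, and determine its decomposition. We compute the Racah coefficients for the continuous spectrum of every $3$-fold tensor product. For principal series they are $q$-Barnes integrals, and they form the kernel of a new unitary transform. For $\pi^+\tensor\pi^-\tensor\pi^+$ they are Askey-Wilson functions, which answers a question of Groenevelt on the $q$-analogue of the Wilson function transform of type I.
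\end{abstract}
\maketitle

\section{Introduction}
This paper is about tensor products of unitary representations of the quantized universal enveloping algebra $\U_q(\su(1,1))$, $0<q<1$, and about their Racah coefficients. We show that there is an associative tensor product for all tempered representations with half-integral weights, provided these are combined in a suitable way, and we develop its Racah-Wigner calculus.

For the Lie algebra $\su(1,1)$, Groenevelt \cite{Gr06} computed the Racah coefficients of $3$-fold tensor products with at least two discrete series factors. They are Wilson polynomials and Wilson functions. The products $\pi^+\tensor\pi^-\tensor\pi^+$ and $\pi^+\tensor\pi^P\tensor\pi^-$ give the Wilson function transforms of type I and II from \cite{Gr03}. Principal series of $\mathrm{SL}(2,\R)$ are treated by Derkachov and Ivanov \cite{DI}, and by Venkatesh and Wang \cite{VW}, who work over any local field. For $|q|=1$ there is the theory of Ponsot and Teschner \cite{PT}.

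For real $q$ much less is known. In \cite[\S8]{Gr06} the product $\pi^+\tensor\pi^P\tensor\pi^-$ is related to the Askey-Wilson function transform of Koelink and Stokman \cite{KSA}. The product $\pi^+\tensor\pi^-\tensor\pi^+$ is left as an open problem, since the Casimir operator on $\pi^-\tensor\pi^+$ is not essentially self-adjoint. The same obstacle occurs for two principal series. It is related to Woronowicz's theorem \cite{Wo} that quantum $\mathrm{SU}(1,1)$ does not exist on the operator level.

Korogodsky \cite{Ko} proposed to replace $\mathrm{SU}(1,1)$ by its normalizer in $\mathrm{SL}(2,\C)$, and Koelink and Kustermans \cite{KK} constructed the corresponding locally compact quantum group. Its irreducible corepresentations found in \cite{GKK} are sums of several representations of $\U_q(\su(1,1))$. In the same spirit, Groenevelt \cite{Gr11} added a second summand to $\pi^-\tensor\pi^+$ and to $\pi^P\tensor\pi^P$, imposed a boundary condition that couples the two summands, and decomposed the result using big $q$-Jacobi polynomials and functions; see also \cite{Gr09}. We take the choice of representations and the form of the boundary condition from these works. To speak of Racah coefficients one needs more. The product must again carry the data that define the boundary condition, and the two ways of forming a $3$-fold product must give the same self-adjoint Casimir operator.

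Our main goal is to prove these two facts and to compute the resulting Racah coefficients. We call the extra data a gluing. The tensor product of tempered glued representations has a canonical gluing, and it is associative. Every tempered representation of the correct parity occurs exactly once in a $2$-fold product, except for the triples of discrete series that belong to $\U_q(\su(2))$. This is a quantum analogue of Prasad's dichotomy for trilinear forms \cite{Pr}. On the continuous spectrum of a $3$-fold product, the Racah operator turns out to be multiplication by a character on the middle factor, composed with two explicit spectral transforms.

Let us also state what is not done. We treat only half-integral weights, as in \cite{KK}. For the discrete series in a $3$-fold product we prove that the Racah operator exists, but we give no closed formula. We expect that our tensor product agrees with that of corepresentations of the quantum group in \cite{KK}, but we neither prove nor use this.

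The paper is organized as follows. Section \ref{sec:reps} introduces glued representations. In section \ref{sec:tensor} we construct the tensor product and its gluing, and we show that $\pi^-\tensor\pi^+$ alone cannot be decomposed. Section \ref{sec:CGC} contains the decomposition of $2$-fold products, and section \ref{sec:assoc} the proof of associativity. In section \ref{sec:Racah} we compute the Racah coefficients, and for principal series we obtain a unitary transform with explicit kernel and measure. In section \ref{sec:+-+} we treat $\pi^+\tensor\pi^-\tensor\pi^+$.

For basic hypergeometric series we follow \cite{GR}. We write $(az^{\pm1};q)_\infty=(az,a/z;q)_\infty$ and $\Theta(z)=(z,q/z;q)_\infty$.

\section{Representations of $\U_q(\su(1,1))$}\label{sec:reps}
\subsection{The algebra}
Let $\U_q$ be the $*$-algebra generated by $k=k^*$, $k^{-1}$ and $e$, with relations and coproduct
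\begin{equation}\label{eq:rel}
\begin{gathered}
ke=qek,\qquad e^*e-q\,ee^*=(1-q)(1-k^2),\\
\Delta(k)=k\tensor k,\qquad \Delta(e)=e\tensor1+k\tensor e.
\end{gathered}
\end{equation}
If $K,E$ are the generators of \cite[\S8]{Gr06} for the deformation parameter $q^{1/2}$, then $k=K^2$ and $e=q^{1/4}(q^{-1/2}-q^{1/2})EK$. We allow $k$ to have negative eigenvalues. The Casimir element $C$ is defined by
\begin{equation}\label{eq:Cas}
e^*e=w(k,C),\qquad ee^*=w(k/q,C),\qquad w(x,c)=1-q^{1/2}cx+qx^2.
\end{equation}

For $\eps\in\{0,\hf\}$ let $L_\eps=\pm q^{\eps+\Z}$, and write $|x|=q^{m(x)}$. We add values of $\eps$ modulo $1$. A \emph{closed representation} is a Hilbert space $V=\bigoplus_{x\in L_\eps}V_x$, with $k=x$ on $V_x$, together with closed operators $e:V_x\to V_{qx}$ and self-adjoint operators $C$ on $V_x$, such that \eqref{eq:Cas} holds as an identity of self-adjoint operators. On each $V_x$ the operators $e$ and $e^*$ then have the same domain, namely that of $|C|^{1/2}$.

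Let $V^R$ be the spectral subspace $|C|\le R$. By the polar decomposition of $e$ it is invariant. The map $e:V_x^R\to V^R_{qx}$ is bounded, and it is invertible if $|x|$ is small or large. On $V^R$ we put
\[
a(x,C)=\begin{cases} w(x,C)^{1/2}=1+O(x),& |x|\text{ small},\\ -\sgn(x)\,w(x,C)^{1/2}=-q^{1/2}x+O(1),&|x|\text{ large}.\end{cases}
\]

\subsection{Glued representations}
A \emph{gluing at $0$} consists of a Hilbert space $V_0$ with a self-adjoint operator $C$, and of unitary maps $V_0^R\to V_x^R$, $\xi\mapsto\xi(x)$. These maps are given for every $R$ and all sufficiently small $x\in L_\eps$ \emph{of both signs}. They must commute with $C$, be compatible for different $R$, and satisfy
\[
e\,\xi(x)=a(x,C)\,\xi(qx).
\]
We call $x\mapsto\xi(x)$ a \emph{germ}. Along each half-line such maps always exist, so a gluing is an identification of the two sides of $0$. A gluing at $\infty$, with space $V_\infty$, is defined in the same way for large $|x|$. A \emph{glued representation} is a closed representation with gluings at $0$ and $\infty$.

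The map $k\mapsto k^{-1}$, $e\mapsto-q^{1/2}e^*k^{-1}$ is a $*$-automorphism of $\U_q$ that fixes $C$ and reverses the coproduct. It interchanges germs at $0$ and germs at $\infty$. We refer to it as the \emph{reflection}.

\subsection{Tempered representations}
For $\chi=(s,\eta)\in\C\times\Z/2\Z$ we write $\chi(x)=|x|^s\sgn(x)^\eta$, and we multiply these characters pointwise. Given $\eps$ and $\al=(s,\eta)$, put
\[
\la=\al(q),\qquad \al^*=(-s,\eta+2\eps),\qquad \rho_\la(x)=\frac{(q^{1/2}\la x;q)_\infty}{(q^{1/2}x/\la;q)_\infty}.
\]
Let $\Lambda_\eps$ consist of the following characters $\al$.

\emph{Principal series.} Here $s=i\te/\ln q$ with $0<\te<\pi$, so that $\la=e^{i\te}$, and $\eta\in\{0,1\}$.

\emph{Discrete series.} Here $\la=\pm q^{1/2-\ka}$ with $\ka\in\eps+\Z$, $\ka\ge1$. We fix a value of $s$ and take $\eta=0$.

For $\al\in\Lambda_\eps$ let $V_\al=\ell^2(L_\eps,|\rho_\la|)$, and let $u_x$ be the indicator function of $x$. We set
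\begin{equation}\label{eq:model}
e\,u_x=(1-q^{1/2}\la x)u_{qx},\qquad e^*u_{qx}=(1-q^{1/2}x/\la)u_x,\qquad C=\la+\la^{-1}.
\end{equation}
The gluings are given by the unit germs
\[
\xi(x)=(1+O(x))\,u_x\quad(x\to0),\qquad \xi(x)=(1+O(1/x))\,\al(x)u_x\quad(x\to\infty).
\]
We fix an orthonormal weight basis $b_x$ of $V_\al$ that agrees with these germs near $0$ and $\infty$. The map $u_{1/x}\mapsto\al(x)u_x$ identifies $V_\al$ with its reflection. A glued representation is \emph{tempered} if it is a direct integral of representations $V_\al$.

For the principal series $|\rho_\la|=1$, and each half-line carries a principal unitary series $\pi^P$. From $\Theta(qz)=\Theta(1/z)=-\Theta(z)/z$ we obtain
\begin{equation}\label{eq:rho}
\rho_\la(x)=(-1)^{2\eps}\,\frac{\al^*(x)}{\al(x)}\,(1+O(1/x)),\qquad x\to\pm\infty,\quad x\in L_\eps .
\end{equation}
This identity depends on the weights being half-integral.

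For the discrete series, $\rho_\la$ is a polynomial that vanishes on the \emph{gap} $\la x>0$, $|m(x)|<\ka$, and these weights are absent. So $V_\al=\pi^+_\ka\oplus\pi^S_\ka\oplus\pi^-_\ka$. The positive discrete series $\pi^+_\ka$ lives on $\la x>0$, $m(x)\ge\ka$, the negative discrete series $\pi^-_\ka$ on $\la x>0$, $m(x)\le-\ka$, and the strange series $\pi^S_\ka$ on $\la x<0$. The gluings join these three parts into a chain, so all gluings of this sum are equivalent.

\section{Tensor products}\label{sec:tensor}
\subsection{The action of the generators}
Let $V,V'$ be glued representations with Casimir operators $C_1,C_2$, which we first assume to be bounded. Put $W=V\tensor V'$. A vector $f\in W_x$ is a sequence $f(p)\in V_p\tensor V'_{x/p}$. On such sequences $\Delta(e)$ and $\Delta(e^*)$ act as difference operators, which we denote by $e$ and $e^*$. Their coefficients are bounded except for $p\to\pm\infty$. There we use the gluings to regard $f(p)$ as an element of $V_\infty\tensor V_0'$, and we have
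\[
(ef)(p)=Af(p/q)+pBf(p),\qquad (e^*f)(p/q)=Af(p)+q^{-1}pBf(p/q),
\]
with $A=a(p/q,C_1)$ and $B=a(x/p,C_2)$. Elimination of $f(p/q)$ gives
\begin{equation}\label{eq:elim}
q^{-1}pB\,(ef)(p)-A\,(e^*f)(p/q)=\big(q^{-1/2}p\,(C_1-xC_2)+x^2-1\big)f(p).
\end{equation}
So for $f\in W_x$, the sequence $ef$ is square summable if and only if $e^*f$ is. Moreover $g(p)=|p|^{1/2}f(p)$ satisfies
\begin{equation}\label{eq:tail}
g(p/q)=(1+O(1/p))\,g(p)+O\big(|p|^{-1/2}\|(ef)(p)\|\big),
\end{equation}
uniformly for $|x|\le1$. If $ef$ is square summable, the limits $f(\pm\infty)=\lim_{p\to\pm\infty}g(p)$ therefore exist. They can take arbitrary values, since $|p|^{-1/2}\xi$ is mapped to a square summable sequence. We give $e$ the domain
\[
\mathcal D_x=\{f\in W_x\mid ef\in W_{qx},\ f(+\infty)=f(-\infty)\}.
\]

\begin{prop}\label{prop:closed}
With this domain $W$ is a closed representation.
\end{prop}
\begin{proof}
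Summation by parts gives
\[
\inprod{ef}{f'}-\inprod{f}{e^*f'}=\inprod{f(-\infty)}{f'(-\infty)}-\inprod{f(+\infty)}{f'(+\infty)}.
\]
Hence $e$ on $\mathcal D_x$ and $e^*$ on $\mathcal D_{qx}$ are adjoint to each other. The relations \eqref{eq:rel} hold for difference operators, so it remains to show that $e^*e$ and $ee^*$ have the same domain. Suppose that $f$, $ef$, $e^*f$ and $e^*ef$ are square summable. Letting $p\to\pm\infty$ in \eqref{eq:elim} we find
\begin{equation}\label{eq:bv}
q^{-1}(ef)(\pm\infty)+(e^*f)(\pm\infty)=q^{-1/2}(C_1-xC_2)f(\pm\infty).
\end{equation}
Thus for $f\in\mathcal D_x$ we have $ef\in\mathcal D_{qx}$ if and only if $e^*f\in\mathcal D_{x/q}$.
\end{proof}

General glued representations are direct sums of those with a bounded Casimir operator, and we define their tensor product as the corresponding direct sum. The construction commutes with direct integrals and, after reversing the factors, with the reflection.

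The next result shows that the gluing cannot be avoided. It holds for all real labels $k_1,k_2>0$, with the weights taken in $q^{k_2-k_1+\Z}$.

\begin{prop}\label{prop:nogo}
There is no closed representation on the Hilbert space $\pi^-_{k_1}\tensor\pi^+_{k_2}$ in which $e$ and $e^*$ extend the algebraic tensor product action.
\end{prop}
\begin{proof}
Now there is a single boundary value $f(\infty)\in\C$. So on each $W_x$ the operator $e$ is either minimal, with the condition $f(\infty)=0$, or maximal. The domain of $e^*e$ is given by $f(\infty)=0$ in the first case and by $(ef)(\infty)=0$ in the second. The domain of $ee^*$ on $W_x$ is given by $(e^*f)(\infty)=0$ if $e$ is minimal on $W_{x/q}$, and by $f(\infty)=0$ otherwise.

Solving the recursion \eqref{eq:tail} shows that $f(\infty)$ and $(ef)(\infty)$ can be prescribed independently. By \eqref{eq:bv} the three conditions are therefore distinct, unless $x=C_1/C_2$. For every other $x$ the operator $e$ must be minimal on $W_x$ and maximal on $W_{x/q}$. This is impossible for two consecutive weights.
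\end{proof}

\subsection{The gluing of a tensor product}
Let $V_i=V_{\al_i}$ and $W=V_1\tensor V_2$. We consider on $V_2$ the difference operator
\begin{equation}\label{eq:Y}
Y=k^{-1}\big(C_1-q^{1/2}e-q^{-1/2}e^*\big).
\end{equation}
Operators of this type appear as twisted primitive elements in \cite{Koo,KSB}. The domain of $Y$ consists of the $f\in V_2$ with $Yf\in V_2$. If $V_1$ is a principal series we require in addition that, for some constants $A,B$,
\begin{equation}\label{eq:BC}
f(x)=|x|^{1/2}\Big(\frac{A}{\al_1(x)}+\frac{B}{\al_1^*(x)}+o(1)\Big),\qquad x\to\pm0 .
\end{equation}

We use the following consequence of variation of constants. If $\mu_1\ne\mu_2$ and
\[
v_{m+1}-(\mu_1+\mu_2)v_m+\mu_1\mu_2v_{m-1}=O(q^m),\qquad m\ge1,
\]
then
\begin{equation}\label{eq:voc}
v_m=c_1\mu_1^m+c_2\mu_2^m+O(q^{3m/4}).
\end{equation}
The constants are bounded in terms of $v_0$, $v_1$ and the bound for the right hand side.

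For the equation $Yf=g$ near $0$ the roots are $q^{1/2}\la_1^{\pm1}$. For a discrete series they have modulus $q^{\ka_1}$ and $q^{1-\ka_1}\ge1$, so every $f$ in the domain is $O(|x|^{3/4})$. The boundary term of $Y$ at $0$ is the limit of a multiple of $x^{-1}(f(qx)\bar g(x)-f(x)\bar g(qx))$, and it vanishes in this case. For a principal series, \eqref{eq:BC} makes the boundary terms at $+0$ and $-0$ cancel. Near $\infty$ the coefficients of $Y$ are bounded. So $Y$ is symmetric.

We write $\psi\in W_x$ as a function $\psi(x_1,x_2)$, $x_1x_2=x$, with respect to the bases $b_{x_i}$.

\begin{thm}\label{thm:glue}
\emph{(i)} For every $R$ there is an $M$ such that, for all $x$ and all $\psi\in W_x^R$,
\begin{equation}\label{eq:bound}
|\psi(x_1,x_2)|\le M\,|x_2|^{1/2}\,\|\psi\|.
\end{equation}
\emph{(ii)} The closure of $Y$ is self-adjoint, and $W$ has a unique gluing at $0$ with $W_0=V_2$ such that every germ $\xi(x)$, considered as a function of $x_2$, converges in norm to $\xi$ as $x\to\pm0$. The Casimir operator on $W_0$ is $Y$.
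\end{thm}
By reflection $W$ also has a gluing at $\infty$, with $W_\infty=V_1$.

\begin{proof}
Fix $R$ and a sign, and let $x$ be small and of this sign. We identify all $W_x^R$ with one space $H^R$, by maps $\psi\mapsto\psi_x$ with $e\psi_x=a(x,C)\psi_{qx}$. Let $\Phi(x_1,x_2)$ be the functional $\psi\mapsto\psi_x(x_1,x_2)$, which has norm at most $1$. Write $e\,b_x=a_i(x)b_{qx}$ in $V_i$. The actions of $e$ and $e^*$ give
\begin{align}
a_1(x_1/q)\Phi(x_1/q,x_2)+x_1a_2(x_2/q)\Phi(x_1,x_2/q)&=\Phi(x_1,x_2)\,a(x/q,C),\label{eq:E}\\
\bar a_1(x_1)\Phi(qx_1,x_2)+x_1\bar a_2(x_2)\Phi(x_1,qx_2)&=\Phi(x_1,x_2)\,a(x,C).\label{eq:F}
\end{align}
Multiply \eqref{eq:E} at $(qx_1,x_2)$ by $\bar a_1(x_1)$, and use \eqref{eq:F} twice. The result is
\begin{equation}\label{eq:rec}
\begin{split}
q^{-1/2}\bar a_2(x_2)\Phi(x_1,qx_2)\,a(x,C)&+q^{1/2}a_2(x_2/q)\Phi(x_1,x_2/q)\,a(x/q,C)\\
&=\Phi(x_1,x_2)\big(C_1-xC_2-x_2C+(q^{1/2}+q^{-1/2})xx_2\big).
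\end{split}
\end{equation}

\emph{Step 1: the bound.} Put $\varrho=\max(|x|,|x_2|)$. For fixed $x_1$, \eqref{eq:rec} is a recursion in $m=m(x_2)$ with roots $q^{1/2}\la_1^{\pm1}$ and error $O(\varrho)$, uniformly in $x_1$. Since $\Phi$ is bounded, \eqref{eq:voc} gives $\Phi=O(\varrho^{1/2})$, except possibly when $\ka_1=1$.

In that case there is a root $\varsigma=\pm1$, and $\Phi=\varsigma^m\phi(x_1)+O(\varrho^{3/4})$. By \eqref{eq:E} we have $a_1(x_1/q)\phi(x_1/q)=(1-\varsigma x_1)\phi(x_1)$. Hence $|1-\varsigma x_1|\,|\phi(x_1)\psi|^2$ is constant on each of the three parts of $V_1$. By Fatou's lemma $\phi(\cdot)\psi$ is square summable, so the constant is zero on the two parts that reach $0$. On $\pi^-_1$ it is zero by \eqref{eq:F} at the highest weight. So $\phi=0$.

This proves \eqref{eq:bound} for small $x$ and bounded $x_1$. It also shows that $\psi_x$ and $e\psi_x$ are $O(|x|^{1/2})$ for large $x_1$, and then summation of \eqref{eq:tail} gives $\psi_x=O(|x|^{1/2}|x_1|^{-1/2})$, as required. For large $x$ the reflected bound $M|x_1|^{-1/2}$ implies \eqref{eq:bound}. For the finitely many remaining $x$ we use \eqref{eq:tail}. This proves (i).

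\emph{Step 2: the limit.} Let $J_x:H^R\to V_2$ be the isometry that regards $\psi_x$ as a function of $x_2$. For bounded $x_1$, \eqref{eq:E} and \eqref{eq:bound} show that $\Phi(x_1,x_2)-\Phi(x_1/q,x_2)$ is $O\big((|x_1|+|x|)\min(1,|x_2|^{1/2})\big)$ if $|x_2|\le1$. For $|x_2|>1$ it is $O(|x|)$ times neighbouring values of $\Phi$. For large $x_1$ we use \eqref{eq:bound} directly. Summing squares we get $\|J_x-J_{x/q}\|=O(|x|^{1/2})$. So $J_x$ converges in norm to an isometry $J$, and \eqref{eq:rec} gives $YJ\psi=JC\psi$ as difference equations.

Let $f\in V_2$ have finite support, and let $f_x\in W_x$ be the same function of $x_2$. The explicit form of $C$ shows that $\|Cf_x\|$ stays bounded as $x\to0$. So the distance from $f_x$ to $W_x^R$, and hence that from $f$ to $JH^R$, is $O(1/R)$. Thus $\bigcup_RJH^R$ is dense in $V_2$.

\emph{Step 3: the boundary condition.} Let $V_1$ be a principal series. By \eqref{eq:voc},
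\[
\Phi(x_1,x_2)=|x_2|^{1/2}\Big(\frac{\mathcal A(x_1)}{\al_1(x_2)}+\frac{\mathcal B(x_1)}{\al_1^*(x_2)}\Big)+O(\varrho^{3/4}).
\]
We insert this in \eqref{eq:F} and let $x_2\to0$. In terms of the basis $u_{x_1}$ we find that $\mathcal A$ and $\rho_{\la_1}\mathcal B$ are constant on each half-line, say equal to $\mathcal A_\pm$ and $\mathcal B_\pm$. By \eqref{eq:rho}, in the basis $b_{x_1}$ and for $x_1\to\pm\infty$, the main term of $|x_2|^{-1/2}\Phi$ is
\begin{equation}\label{eq:main}
\frac{\mathcal A_\pm}{\al_1(x)}+(-1)^{2\eps_1}\frac{\mathcal B_\pm}{\al_1^*(x)}+O(1/x_1).
\end{equation}
On the other hand, by \eqref{eq:tail} and \eqref{eq:bound}, $|x_2|^{-1/2}\Phi$ differs from its limit at $x_1=\pm\infty$ by $O(1/x_1)$, uniformly in $x$. These two limits are equal, since $\psi_x\in\mathcal D_x$. Letting first $x\to0$ and then $x_1\to\pm\infty$, and using $\la_1^2\ne1$, we conclude from \eqref{eq:main} that $\mathcal A_+=\mathcal A_-$ and $\mathcal B_+=\mathcal B_-$. Finally we let $x_1\to0$ with $x_2$ fixed. This shows that $J\psi$ satisfies \eqref{eq:BC}.

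So, for either sign of $x$, $J$ extends to a unitary operator that maps a core of $C$ into the domain of the symmetric operator $Y$, and intertwines the two. Hence $\overline Y=JCJ^{-1}$ for both signs, and $\xi(x)=(J^{-1}\xi)_x$ is the required gluing.
\end{proof}

From now on $Y$ denotes the closure. By taking direct integrals we obtain gluings on $V\tensor V'$ for all tempered $V,V'$, with
\[
(V\tensor V')_0=V_0\tensor V',\qquad (V\tensor V')_\infty=V\tensor V'_\infty.
\]
By dominated convergence the germs still converge in norm.

\section{Clebsch-Gordan coefficients}\label{sec:CGC}
\subsection{Eigenfunctions of $Y$}
For $\chi=(s,\eta)$ with $\eta\in\{0,1\}$ we define a $q$-analogue of the gamma factor of $\R$ by
\[
\Ga(\chi)=(iq^{-s/2})^\eta\,\frac{(q^{1/2+\eta-s};q^2)_\infty}{(q^{1/2+\eta+s};q^2)_\infty},\qquad \Ga_\al(\chi)=\Ga(\al\chi)\Ga(\al^*\chi).
\]
Let $\iota=(1,1)$, $\om=(\hf,0)$ and $z=q^s$. The function $\Ga$ has poles at $\om^{-1}\iota^{-n}$ and zeros at $\om\iota^n$, $n\ge0$. It is multiplied by $(-1)^\eta$ under $s\mapsto s+2\pi i/\ln q$, and it is unimodular for imaginary $s$. A direct calculation gives
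\begin{equation}\label{eq:fe}
\begin{split}
\Ga(\chi\iota)&=iq^{-(s+1)/2}(1-q^{1/2}z)\,\Ga(\chi),\\
\Ga_\al(\chi\iota)&=-q^{-1/2}\big(q^{1/2}z+q^{-1/2}z^{-1}-\la-\la^{-1}\big)\Ga_\al(\chi).
\end{split}
\end{equation}
For a discrete series $\al$ we apply the first identity $2\ka-1$ times, and we find
\begin{equation}\label{eq:Gdisc}
\Ga_\al(\chi)=\text{const}\cdot(\sgn\la)^\eta z^{-\ka}\,\frac{(q^{1/2}/\la z;q)_\infty}{(q^{1/2}z/\la;q)_\infty},\qquad \Ga_{\al\sgn}=\pm\Ga_\al .
\end{equation}

Write $\int d\chi=\hf\sum_{\eta}\oint\frac{dz}{2\pi iz}$. For a character $\be$, with $\nu=\be(q)$ and $\eps=\eps_1+\eps_2$, we define
\begin{equation}\label{eq:f}
f_\be(x)=\int\frac{\Ga_\be(\chi/\al_2\om)}{\Ga_{\al_1}(\chi)}\,\chi(x)\,d\chi,\qquad x\in L_{\eps_2}.
\end{equation}
The integrand is a single-valued function of $z$. The contour encloses the zeros of the denominator and excludes the poles of the numerator. For $\be\in\Lambda_\eps$ we can take $|z|=q^{1/4}$. We also put
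\[
c(\be)=\frac{\Ga(\be^*/\be\om)}{\Ga_{\al_1}(\al_2/\be)},\qquad r=\frac{(q;q^2)_\infty}{(q^2;q^2)_\infty}.
\]

\begin{lem}\label{lem:f}
The function $f_\be$ solves $Yf=(\nu+\nu^{-1})f$, and near $0$ it satisfies the conditions for the domain of $Y$. If $1\le|\nu|<q^{-1/2}$ and $\nu^2\ne1$, then
\begin{equation}\label{eq:asym}
f_\be(x)=\frac r2\,\al_2(x)\Big(\frac{c(\be)}{\be(x)}+\frac{c(\be^*)}{\be^*(x)}+O(|x|^{-1/2})\Big),\qquad x\to\pm\infty .
\end{equation}
\end{lem}
\begin{proof}
By \eqref{eq:model} the eigenvalue equation is
\[
q^{-1/2}f(qx)+q^{1/2}f(x/q)-C_1f(x)=x\big(\la_2^{-1}f(qx)+\la_2f(x/q)-(\nu+\nu^{-1})f(x)\big).
\]
We insert \eqref{eq:f}, and substitute $\chi\mapsto\chi/\iota$ on the right hand side. By \eqref{eq:fe} the two integrands are then equal, and there are no poles between the two contours.

Shrinking the contour gives the behaviour at $0$. For a principal series $\al_1$ the first poles are $\om/\al_1$ and $\om/\al_1^*$, which gives \eqref{eq:BC}. For a discrete series \eqref{eq:Gdisc} gives $f_\be=O(|x|^{\ka_1})$. Expanding the contour past the poles $\al_2/\be$ and $\al_2/\be^*$ gives \eqref{eq:asym}.
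\end{proof}

\subsection{The decomposition}
\begin{thm}\label{thm:fusion}
Let $\al_i\in\Lambda_{\eps_i}$ and $\eps=\eps_1+\eps_2$. As a glued representation,
\[
V_{\al_1}\tensor V_{\al_2}\cong\bigoplus_{\eta=0,1}\ \int_{[0,\pi]}^\oplus V_{(i\te/\ln q,\,\eta)}\,d\te\ \oplus\ \bigoplus_\be V_\be .
\]
The last sum contains every discrete series $\be\in\Lambda_\eps$ once, with the following exception. If $\al_1,\al_2$ are both discrete series, then $\be$ with $\be(q)=\nu=\pm q^{1/2-\ka}$ is omitted when
\[
\la_1\la_2\nu>0\qquad\text{and}\qquad|\ka_1-\ka_2|<\ka<\ka_1+\ka_2 .
\]
\end{thm}
In particular, the tensor product of tempered representations is tempered. The inequalities say that spin $\ka-1$ occurs in the product of the spins $\ka_1-1$ and $\ka_2-1$ of $\U_q(\su(2))$.

\begin{proof}
\emph{Step 1: lowest weight vectors.} We solve $e^*f=0$ in $W_x$, where $m(x)=\ka$ is arbitrary for the moment. The variable $p=x_1$ runs along a path from $+0$ through $+\infty$, which is identified with $-\infty$, to $-0$. The gaps of $V_1$ and $V_2$ cut this path into segments. Inside a segment the first order equation has a one-dimensional solution space. This includes a segment through $\infty$, where the solution behaves like $|p|^{-1/2}$ and the boundary condition joins the two sides.

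At an end $p\to0$ we have $|f(qp)/f(p)|\to q^{\ka-1/2}$, so the solution is square summable if and only if $\ka\ge1$. At the edge of a gap there is one more equation, which forces $f=0$, unless the end point has the lowest weight of $\pi^+_{\ka_1}$ or of $\pi^+_{\ka_2}$. In terms of $n=m(p)$ the gaps are
\[
|n|<\ka_1\ \text{ on }\la_1p>0,\qquad\qquad |n-\ka|<\ka_2\ \text{ on }\la_2xp>0 .
\]
The admissible edges are $n=\ka_1$ and $n=\ka-\ka_2$.

For $\ka<1$ no segment has two admissible ends. Let $\ka\ge1$. If there is at most one gap, or if the gaps lie on different half-lines, exactly one segment has two admissible ends. If both gaps lie on the same half-line, there are three candidates:
\begin{itemize}
\item the segment $n\ge\ka_1$, if $\ka+\ka_2\le\ka_1$;
\item the segment $\ka_1\le n\le\ka-\ka_2$, if $\ka\ge\ka_1+\ka_2$;
\item the segment that starts with $n\le\ka-\ka_2$ and passes through $\infty$, if $\ka+\ka_1\le\ka_2$.
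\end{itemize}
These conditions exclude each other. So $\pi_\ka^+$ has the multiplicity stated in the theorem, and there are no other lowest weight vectors. By reflection the same holds for highest weight vectors.

\emph{Step 2: the type of the spectrum.} Cut $Y$ at a large value of $|x|$, which is a finite rank perturbation. The inner part has compact resolvent, by \eqref{eq:voc}. The two outer parts are Jacobi operators whose coefficients converge exponentially to those of the free one. So the essential spectrum of $Y$ is $[-2,2]$, and by the Kato-Rosenblum theorem \cite[\S XI.3]{RS} the absolutely continuous part has multiplicity two. The matrix elements of the resolvent at $\nu+\nu^{-1}$ continue meromorphically in $\nu$ across the unit circle. So there is no singular continuous spectrum.

\emph{Step 3: eigenvalues.} Suppose that $g$ is an eigenvector of $Y$ for $\nu+\nu^{-1}$ with $1\le|\nu|<q^{-1/2}$. We claim that $g$ vanishes for large $|x|$. For $|\nu|=1$ this holds because there is no square summable solution near $\infty$. Otherwise $g(x)\sim g_\pm\,\al_2(x)\nu^{m(x)}$ as $x\to\pm\infty$. We apply Green's formula to $g$ and $f_\be$, for $\be(q)=\nu$ and both values of $\eta$. This gives $c(\be)(\bar g_++(-1)^\eta\bar g_-)=0$. Now $c(\be)\ne0$, since $|\nu|\notin q^{\Z/2}$. So $g_\pm=0$, and the claim follows.

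Hence $V_2$ is a discrete series and $g$ is supported on $\pi^+_{\ka_2}$. If $V_1$ is a principal series, then $A=B=0$ in \eqref{eq:BC}, and $g=0$. If $V_1$ is a discrete series, then by Theorem \ref{thm:glue} the eigenvalue occurs in $\pi^+_{\ka_1}\tensor\pi^+_{\ka_2}$. This is a sum of lowest weight representations, so $|\nu|\ge q^{-1/2}$, a contradiction.

By Step 1, an eigenvalue of $C$ on $W$ with $|\nu|<q^{-1/2}$ would also be an eigenvalue on $W_0$. So all eigenvalues have $|\nu|\ge q^{-1/2}$. For such $\nu$ there is an $x\in L_\eps$ with $\nu x>0$ and $w(x,\nu+\nu^{-1})\le0$. On this half-line the eigenspace is therefore a sum of lowest and highest weight representations. The gluings show that $\pi_\ka^+$, $\pi^S_\ka$ and $\pi^-_\ka$ have equal multiplicities. So the eigenspace is a multiple of $V_\be$, and Step 1 gives the multiplicity.

\emph{Step 4: the continuous spectrum.} For a principal series $\be$ we put
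\[
\phi_\be=\frac{f_\be}{\sqrt\pi\,r\,c(\be)},
\]
which makes sense for all but finitely many $\te$. Let $h$ be smooth, with compact support in the complement of these points, and put $F=\sum_\eta\int h\,\phi_\be\,d\te$. By \eqref{eq:asym} and stationary phase, $e^{-i\tau Y}F$ or $e^{i\tau Y}F$ is asymptotic, as $\tau\to\infty$, to the free wave formed from the terms $1/\be(x)$. This gives $\|F\|^2=\sum_\eta\int|h|^2d\te$. The map $h\mapsto F$ is thus an isometric intertwiner between two operators of multiplicity two, so it is onto the continuous subspace.

It remains to find the gluing. Let $H$ be the spectral subspace of $Y$ for a compact interval in $(-2,2)$, and write $Y=\nu+\nu^{-1}$ with $\nu=e^{i\te}$ an operator on $H$. The corresponding part of $W$ is $\ell^2(L_\eps)\tensor H$, with $e$ as in \eqref{eq:model} and germs $u_x\tensor\xi$ at $0$. Its germs at $\infty$ are asymptotic to $u_x\tensor\nu^{m(x)}\xi$ for $x>0$ and to $u_x\tensor\nu^{m(x)}S\xi$ for $x<0$. Here $S$ is a unitary operator commuting with $Y$, and we must show that $S=(-1)^\eta$.

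Let $\Phi(x_1,x_2)$ be the functional $\xi\mapsto(u_x\tensor\xi)(x_1,x_2)$. For fixed $x$, small $x_1$ and large $x_2$, the operator $C$ is the free Jacobi operator up to $O(|x_1|+|x_2|^{-1})$, uniformly in $x$. As in \eqref{eq:voc} we obtain
\begin{equation}\label{eq:free}
\Phi(x_1,x_2)=\ell\,\nu^{-m(x_2)}+\ell'\,\nu^{m(x_2)}+O\big((|x_1|+|x_2|^{-1})^{3/4}\big),
\end{equation}
with functionals $\ell,\ell'$ that depend on $x$ and $\sgn x_2$. We insert this in the equation for the action of $e$ and let $x_1\to0$. This shows that $\ell$ is invariant under $x\mapsto qx$.

The limit of $\Phi$ for $x\to0$ with $x_2$ fixed does not depend on $\sgn x$. So $\ell=\ell_\pm$ depends only on $\sgn x_2$, and by \eqref{eq:asym}
\[
\ell_\pm(h)=\frac1{\sqrt{4\pi}}\sum_\eta(\pm1)^\eta\int h\,d\te .
\]
Next we let $x\to\pm\infty$ with $x_1>0$ fixed. The germs at $\infty$ have the same limit for both signs, and the coefficient of $\nu^{m(x_1)}$ gives $\ell_+=\ell_-S$. For $x_1<0$ we get $\ell_+S=\ell_-$. Since $S$ commutes with all functions of $\te$, it follows that $S=(-1)^\eta$.
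\end{proof}

For a discrete series $\be$ in Theorem \ref{thm:fusion}, let $\phi_\be$ be a unit eigenvector of $Y$. Then $f\mapsto\inprod{f}{\phi_\be}$ is a unitary map from $W_0=V_2$ onto the $L^2$-space of $d\te$ plus counting measure, and it induces the decomposition of $W$. So the functions $\phi_\be$ are the limits for $x\to0$ of the Clebsch-Gordan coefficients.

\subsection{Two principal series}
In this case everything can be written in terms of \eqref{eq:f}. Let $\mu_\eps$ be the measure on $\Lambda_\eps$ that equals
\[
\frac{\Delta_\eps(e^{i\te})}{\pi r^2}\,d\te,\qquad \Delta_\eps(\nu)=q^{-\eps}\,\frac{(q^{2\eps}\nu^{\pm2};q^2)_\infty}{(q^{1+2\eps}\nu^{\pm2};q^2)_\infty},
\]
on each of the two families of principal series, and that has mass $q^{-1/2}|\nu-\nu^{-1}|$ at the discrete series with $\be(q)=\nu$.

\begin{prop}\label{prop:planch}
If $\al_1,\al_2$ are principal series, then $f\mapsto\inprod{f}{f_\be}$ extends to a unitary operator from $\ell^2(L_{\eps_2})$ onto $L^2(\Lambda_\eps,\mu_\eps)$.
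\end{prop}
\begin{proof}
For $|\nu|=1$ the denominator of $c(\be)$ is unimodular, so $|c(\be)|^{-2}=\Delta_\eps(\nu)$. This gives the continuous part.

Let $\be$ be a discrete series. By \eqref{eq:Gdisc} the function $f_\be$ is square summable. We first assume that $\la_1$ is generic, and we deform $\nu$, together with the contour. The coefficient $c(\be)$ of the growing solution has a simple zero at the given point. By \eqref{eq:Gdisc}, the part of the decaying coefficient that has the same parity $\eta$ has modulus $|c(\be^{-1})|$. Differentiating Green's formula with respect to $\nu$, and adding the two ends $\pm\infty$, gives
\[
\|f_\be\|^2=\frac{r^2}2\,\big|\nu\,\partial_\nu c(\be)\big|\,|c(\be^{-1})| .
\]
For real $\nu$ we have $|\Ga_{\al_1}(\al_2/\be)\Ga_{\al_1}(\al_2\be)|=1$, so $|c(\be)c(\be^{-1})|=|\Delta_\eps(\nu)|^{-1}$. Up to a factor $1-\nu^{\pm2}$, $\Delta_\eps$ is a quotient of two theta functions in base $q^2$. Computing its residue we find
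\[
\|f_\be\|^{-2}=\frac2{r^2}\,\Big|\operatorname{Res}\frac{\Delta_\eps(\nu)}\nu\Big|=q^{-1/2}|\nu-\nu^{-1}| .
\]
By continuity this holds for all $\la_1$.
\end{proof}

\section{Associativity}\label{sec:assoc}
\begin{thm}\label{thm:assoc}
For tempered $V_1,V_2,V_3$, the glued representations $(V_1\tensor V_2)\tensor V_3$ and $V_1\tensor(V_2\tensor V_3)$ on the Hilbert space $V_1\tensor V_2\tensor V_3$ are equal.
\end{thm}
\begin{proof}
We may assume that the $V_i$ are irreducible. Let $e_L$ and $e_R$ be the closed operators for the two bracketings. Both are restrictions of the difference operator
\[
e=e_{12}\tensor1+k_{12}\tensor e_3 .
\]
We write a vector of total weight $x$ as a function $g(p,p')$ of $p=x_1$ and $p'=x_1x_2$. Let $g$ be in the domain of $e_R$, and suppose that it has bounded spectrum for $C_{23}$. Such vectors form a core for $e_R$. We show that $g$ is in the domain of $e_L$.

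The boundary condition for $e_R$ says that $|p|^{1/2}g(p,\cdot)$ is asymptotic, for $p\to\pm\infty$, to one germ of $V_2\tensor V_3$ at $0$. By Theorem \ref{thm:glue}(ii), for fixed $p'$ the function $|p|^{1/2}g(p,p')$ then has the same limit at $p=\pm\infty$. Since $eg$ is square summable, so is $e_{12}\,g(\cdot,p')$. Hence $g(\cdot,p')$ is in the domain of the closed operator $e_{12}$.

Let $P$ be the spectral projection of $C_{12}$ for a bounded interval. It commutes with $e_{12}$, so $ePg=Peg$. We check that $Pg$ satisfies the boundary condition at $p'=\pm\infty$. For fixed $p$ the vector $g(p,\cdot)$ is in the domain of $e_{23}$. So $|p'|^{1/2}g(p,p')$ has one limit $\gamma(p)$ for $p'\to\pm\infty$. Applying \eqref{eq:bound} to $V_2\tensor V_3$, with $x_3=x/p'$, we obtain
\[
\sum_p|p'|\,|g(p,p')|^2\le M^2|x|\sum_p\|g(p,\cdot)\|^2=M^2|x|\,\|g\|^2 .
\]
So $|p'|^{1/2}g(\cdot,p')$ converges weakly in $V_1$ to $\gamma$. A germ $\zeta(p')$ of $V_1\tensor V_2$ at $\infty$ converges in norm to $\zeta\in V_1$. Therefore
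\[
\lim_{p'\to\pm\infty}|p'|^{1/2}\inprod{g(\cdot,p')}{\zeta(p')}=\inprod\gamma\zeta
\]
for both signs, which is the boundary condition. Thus $Pg$ is in the domain of $e_L$ and $e_LPg=Peg$. Letting $P\to1$ we conclude that $e_R\subset e_L$.

Taking adjoints gives $e_L^*\subset e_R^*$. In a closed representation $e$ and $e^*$ have the same domain on every weight space, so $e_L=e_R$.

Finally we compare the gluings at $0$. In both bracketings the space at $0$ is $V_2\tensor V_3$. In both, a germ $\xi(x)$, considered as a function of $(x_2,x_3)$, converges in norm to $\xi$. For the second bracketing this is Theorem \ref{thm:glue}, and for the first we apply that theorem twice. Along each half-line a germ is determined by its limit, so the gluings agree. The same holds at $\infty$, by reflection.
\end{proof}

It follows that all bracketings of a $4$-fold product give the same glued representation. So the Racah operators of the next section satisfy the Biedenharn-Elliott identity as an identity of unitary operators.

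\section{Racah coefficients}\label{sec:Racah}
\subsection{The Racah operator}
Let $V_i=V_{\al_i}$, $i=1,2,3$. By Theorems \ref{thm:fusion} and \ref{thm:assoc}, the multiplicity space of $V_\de$ in $V_1\tensor V_2\tensor V_3$ has two descriptions. It is an $L^2$-space over the representations $V_\be$ in $V_1\tensor V_2$, and also over the representations $V_{\be'}$ in $V_2\tensor V_3$. The unitary operator that relates them is the Racah operator, and its kernel is the Racah coefficient. We compute it for principal series $\de$.

First we fix a normalization. Let $V,V'$ be tempered. By \eqref{eq:free} we can identify the multiplicity space of $V_\de$ in $V\tensor V'$ with $V_0\tensor V'_\infty$. For irreducible factors this means that the first term in \eqref{eq:free} is $\de(x_2)^{-1}/\sqrt{4\pi}$. Let $\psi_h\in(V\tensor V')_x$ be the vector that corresponds to a square integrable function $\de\mapsto h(\de)\in V_0\tensor V'_\infty$.

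\begin{lem}\label{lem:wave}
As $\tau\to+\infty$, the vector $e^{i\tau C}\psi_h$ is asymptotic in norm to the sequence
\[
p\mapsto\frac1{\sqrt{4\pi}}\sum_\eta\int_0^\pi e^{2i\tau\cos\te}\,\de(p/x)\,h(\de)\,d\te,\qquad p\text{ small}.
\]
\end{lem}
\begin{proof}
By dominated convergence we may assume that $V,V'$ are irreducible and that $h$ has compact support. The sequence in the lemma comes from the first term of \eqref{eq:free}. By stationary phase it moves to $p=0$ and carries the full norm $\|h\|$. The second term of \eqref{eq:free} has no stationary point for small $p$, so its norm there tends to zero. The error term is square summable, uniformly in $\tau$, and it tends to zero for each $p$ by the Riemann-Lebesgue lemma.
\end{proof}

The two descriptions of the multiplicity space of $V_\de$ are now
\[
(V_1\tensor V_2)_0=V_2\qquad\text{and}\qquad(V_2\tensor V_3)_\infty=V_2 .
\]
The first is decomposed by the functions $\phi_\be$. By reflection, the second is decomposed by
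\[
\phi'_{\be'}(x)=\al_2(x)\,\tilde\phi_{\be'}(1/x),
\]
where the tilde means that $\al_1$ is replaced by $\al_3$.

\begin{thm}\label{thm:Racah}
Let $V_1,V_2,V_3$ be arbitrary irreducible tempered representations. For almost every principal series $\de$, the Racah operator $V_2\to V_2$ is multiplication by $\de(x)$. So the Racah coefficient is
\begin{equation}\label{eq:Racah}
\sum_{x\in L_{\eps_2}}\de(x)\,\phi_\be(x)\,\overline{\phi'_{\be'}(x)}\,|\rho_{\la_2}(x)| ,
\end{equation}
and this sum converges absolutely.
\end{thm}
\begin{proof}
Fix a total weight $x$. Suppose that a vector $\psi$ corresponds to $h$ in the first bracketing and to $h'$ in the second. We apply Lemma \ref{lem:wave} to the first bracketing, where $p=x_1x_2$. For $p\to0$ a germ of $V_1\tensor V_2$ converges in norm to its limit in $V_2$. So, as a function of $(x_1,x_2)$, the vector $e^{i\tau C}\psi$ is asymptotic to
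\[
\frac1{\sqrt{4\pi}}\sum_\eta\int_0^\pi e^{2i\tau\cos\te}\,\de(x_1x_2/x)\,h(\de)(x_2)\,d\te .
\]
This is clear if $h$ is a scalar function times a fixed vector of bounded spectrum, and it follows in general by density. In the second bracketing $p=x_1$, and we get the same expression with $\de(x_1/x)\,h'(\de)(x_2)$.

By Theorem \ref{thm:assoc} both expressions describe the same vector. Hence $h'(\de)(x_2)=\de(x_2)h(\de)(x_2)$. For the convergence we note that $|\phi_\be||\rho_{\la_2}|^{1/2}$ is bounded and is $O(|x|^{1/2})$ at $0$, and that $\phi'_{\be'}$ satisfies the reflected bounds.
\end{proof}

\subsection{Racah coefficients for the principal series}
Let $\al_1,\al_2,\al_3,\de$ be principal series. We use the normalization of Proposition \ref{prop:planch}, so the Racah coefficient $U(\be,\be')$ is \eqref{eq:Racah} with $f$ in place of $\phi$. Define the characters
\begin{align*}
(a_1,a_2,a_3,a_4)&=\big(\be/\al_2,\ \be^*/\al_2,\ \bar\be'\de,\ \bar\be'^*\de\big),\\
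(b_1,b_2,b_3,b_4)&=\big(\al_1,\ \al_1^*,\ \bar\al_3\de/\al_2,\ \bar\al_3^*\de/\al_2\big),
\end{align*}
where the bar denotes complex conjugation. In the parameters of a basic hypergeometric series, a character stands for its value at $q$.

\begin{thm}\label{thm:PPP}
For all $\be\in\Lambda_{\eps_1+\eps_2}$ and $\be'\in\Lambda_{\eps_2+\eps_3}$ we have
\begin{equation}\label{eq:Barnes}
U(\be,\be')=(-1)^{2\eps_2}\int_{|z|=q^{1/4}}\ \prod_{i=1}^4\frac{\Ga(\chi a_i/\om)}{\Ga(\chi b_i)}\,d\chi .
\end{equation}
If the numbers $b_i(q)$ are distinct, this is a sum of four balanced series,
\[
U(\be,\be')=(-1)^{2\eps_2}\,\frac r2\sum_{j=1}^4\frac{\prod_i\Ga(a_i/b_j)}{\prod_{i\ne j}\Ga(\om b_i/b_j)}\ph43{q^{1/2}a_1/b_j,\ \dots,\ q^{1/2}a_4/b_j}{qb_i/b_j\ \ (i\ne j)}{q,q}.
\]
The transform
\[
(\mathcal Rh)(\be')=\int U(\be,\be')\,h(\be)\,d\mu_{\eps_1+\eps_2}(\be),
\]
defined on compactly supported functions, extends to a unitary operator from $L^2(\mu_{\eps_1+\eps_2})$ onto $L^2(\mu_{\eps_2+\eps_3})$. Its inverse has the kernel $\overline{U(\be,\be')}$.
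\end{thm}
\begin{proof}
We have
\[
U(\be,\be')=\sum_x(\de/\al_2)(x)\,f_\be(x)\,\overline{\tilde f_{\be'}(1/x)} .
\]
By \eqref{eq:f}, both $|x|^{-1/4}f_\be(x)$ and $|x|^{1/4}\tilde f_{\be'}(1/x)$ are Fourier coefficients of continuous functions. Parseval's identity and $\overline{\Ga(\chi)}=(-1)^\eta\Ga(\bar\chi)$ give \eqref{eq:Barnes}.

The exponents $s$ of the $a_i$ and of the $b_i$ have the same sum. So by \eqref{eq:fe} the substitution $\chi\mapsto\chi\iota$ multiplies the integrand by
\[
q\prod_{i=1}^4\frac{1-za_i(q)}{1-q^{1/2}zb_i(q)} .
\]
The integrals over the circles $|z|=q^{n+1/4}$ therefore tend to zero. Summing the residues at $\chi=\om\iota^n/b_j$, $n\ge0$, gives the series.

Finally, $\mathcal R$ is the composition of the inverse of the transform of Proposition \ref{prop:planch}, multiplication by the unimodular function $\de$, and the reflected transform. All three are unitary.
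\end{proof}

\begin{rem}
Both measures in Theorem \ref{thm:PPP} consist of two copies of an interval and two infinite series of mass points. The Askey-Wilson function transform has one of each. Formula \eqref{eq:Barnes} is a $q$-analogue of the Mellin-Barnes type formulas for the principal series of $\mathrm{SL}(2,\R)$, cf.~\cite{DI,VW}.
\end{rem}

\section{Racah coefficients for $\pi^+\tensor\pi^-\tensor\pi^+$}\label{sec:+-+}
Let $V_1,V_2,V_3$ be discrete series with $\la_i=q^{1/2-\ka_i}$. By Proposition \ref{prop:nogo} the factor $\pi^-_{\ka_2}\tensor\pi^+_{\ka_3}$ has to be enlarged, and the boundary condition couples it to $\pi^S_{\ka_2}\tensor\pi^S_{\ka_3}$. So we consider the subspace
\[
T=\pi^+_{\ka_1}\tensor\big(\pi^-_{\ka_2}\tensor\pi^+_{\ka_3}\ \oplus\ \pi^S_{\ka_2}\tensor\pi^S_{\ka_3}\big),
\]
which is invariant under $\U_q$, $C_{12}$ and $C_{23}$.

In $T$ the region $x_1\to0$, $x_3\to\infty$ has $x_1>0$ and $x_2<0$. By the proof of Theorem \ref{thm:Racah}, the multiplicity space of the principal unitary series with Casimir eigenvalue $\la+\la^{-1}$ is therefore $\pi^S_{\ka_2}\subset V_2$, and the Racah operator is multiplication by $\la^{m(x)}$. There are no boundary conditions for $Y$ and its reflection, so both restrict to $\pi^S_{\ka_2}$, with simple spectrum. We denote their eigenvalues by $\nu+\nu^{-1}$ and $\nu'+\nu'^{-1}$.

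We introduce the parameters and the dual parameters
\begin{align*}
(\sa,\sbb,\scc,q/\sd)&=\big(q^{\ka_1+\ka_2-1/2},\ q^{\ka_1-\ka_2+1/2},\ q^{\ka_3}\la,\ q^{\ka_3}/\la\big),\\
(\tilde\sa,\tilde\sbb,\tilde\scc,q/\tilde\sd)&=\big(q^{\ka_1}\la,\ q^{\ka_1}/\la,\ q^{\ka_2+\ka_3-1/2},\ q^{\ka_3-\ka_2+1/2}\big).
\end{align*}
In the normalization of \cite[\S8]{Gr06}, the Askey-Wilson function is
\begin{align*}
\varphi_{\nu'}(\nu)={}&\frac{(q\nu^{\pm1}/\sd,\,q\nu'^{\pm1}/\tilde\sd,\,\sa\sbb,\,\sa\scc;q)_\infty}{(q/\sa\sd;q)_\infty}\ph43{\sa\nu^{\pm1},\,\tilde\sa\nu'^{\pm1}}{\sa\sbb,\,\sa\scc,\,\sa\sd}{q,q}\\
&+\frac{(\sa\nu^{\pm1},\,\tilde\sa\nu'^{\pm1},\,q\sbb/\sd,\,q\scc/\sd;q)_\infty}{(\sa\sd/q;q)_\infty}\ph43{q\nu^{\pm1}/\sd,\,q\nu'^{\pm1}/\tilde\sd}{q\sbb/\sd,\,q\scc/\sd,\,q^2/\sa\sd}{q,q}.
\end{align*}
The weight function of the Askey-Wilson function transform is
\[
H(\nu;\sa,\sbb,\scc,\sd;t)=\frac{(\nu^{\pm2};q)_\infty}{(\sa\nu^{\pm1},\sbb\nu^{\pm1},\scc\nu^{\pm1},q\nu^{\pm1}/\sd;q)_\infty\,\Theta(t\nu)\Theta(t/\nu)} .
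\]

\begin{thm}\label{thm:+-+}
For $\nu,\nu'$ on the unit circle, the Racah coefficient for $T$ can be normalized to be the Askey-Wilson function $\varphi_{\nu'}(\nu)$. Up to constant factors, the continuous parts of the two orthogonality measures then have the densities
\[
H(\nu;\sa,\sbb,\scc,\sd;-\sa)\qquad\text{and}\qquad H(\nu';\tilde\sa,\tilde\sbb,\tilde\scc,\tilde\sd;-\tilde\scc).
\]
\end{thm}
\begin{proof}
Write $x=-q^{\ka_2-1+n}$, $n\in\Z$, and put $\sa'=q/\tilde\sd$ and $\zeta=\tilde\sa/\sa'$. Solving the equation in the proof of Lemma \ref{lem:f} by a power series, we find the eigenfunction
\[
q^{\ka_1n}F_n,\qquad F_n=\ph21{\sa\nu,\,\sa/\nu}{q^{2\ka_1}}{q,-q^n}.
\]
By Heine's transformation \cite[(III.3)]{GR}, the reflected eigenfunction multiplied by $\rho_{\la_2}$ is a constant multiple of
\[
(\sa')^{-n}G_n,\qquad G_n=\ph21{\sa'\nu',\,\sa'/\nu'}{q^{2\ka_3}}{q,-q^{1-n}}.
\]
So the Racah coefficient is a constant multiple of $\sum_n\zeta^nF_nG_n$.

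Summing the residues at $z=q^j$, $j\ge0$, shows that
\begin{equation}\label{eq:Watson}
F_n=\frac{(q,\sa\nu^{\pm1};q)_\infty}{(q^{2\ka_1};q)_\infty\,\Theta(-1)}\oint z^n\,\frac{(q^{2\ka_1}z;q)_\infty\,\Theta(-1/z)}{(1/z,\sa\nu^{\pm1}z;q)_\infty}\,\frac{dz}{2\pi iz},
\end{equation}
and there is a similar formula for $G_n$. We temporarily regard $\la_2>0$ as a free parameter in $\sa=q^{\ka_1}/\la_2$ and $\sa'=q^{\ka_3}\la_2$. For $\la_2$ near $1$ the contours can be taken to be circles, and Parseval's identity expresses $\sum_n\zeta^nF_nG_n$ as the product of the two prefactors and
\[
\oint\frac{(q^{2\ka_1}z,\,q^{2\ka_3}\zeta z;q)_\infty\,\Theta(-1/z)\,\Theta(-\zeta z)}{(1/z,\,1/\zeta z,\,\sa\nu^{\pm1}z,\,\tilde\sa\nu'^{\pm1}z;q)_\infty}\,\frac{dz}{2\pi iz}.
\]
The residues at $z=q^j$ and at $z=q^j/\zeta$ give the two ${}_4\varphi_3$-series in $\varphi_{\nu'}(\nu)$, with the common factor $\Theta(-1)\Theta(-\zeta)$. Since $\sa\sd=q\zeta$, the result is
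\begin{equation}\label{eq:sum}
\sum_{n\in\Z}\zeta^nF_nG_n=\frac{(q;q)_\infty\,\Theta(-\zeta)}{(q^{2\ka_1},q^{2\ka_3};q)_\infty\,\Theta(-1)}\ \frac{\varphi_{\nu'}(\nu)}{(q\nu^{\pm1}/\sd,\ \tilde\sa\nu'^{\pm1};q)_\infty}.
\end{equation}
For $n\to\pm\infty$ the terms are $O(q^{\ka_1n})$ and $O(q^{-\ka_3n})$, respectively, for every $\la_2>0$. So \eqref{eq:sum} holds for all $\la_2$ by analytic continuation.

The pole $z=1/\sa\nu$ in \eqref{eq:Watson} shows that the coefficient of $(\sa\nu)^{-n}$ in $F_n$, for $n\to-\infty$, is a constant multiple of
\[
\frac{(\sa/\nu,\sbb/\nu;q)_\infty\,\Theta(-\sa\nu)}{(\nu^{-2};q)_\infty}.
\]
As in Step 4 of the proof of Theorem \ref{thm:fusion}, the spectral density is its inverse squared modulus. We absorb the factor $(q\nu^{\pm1}/\sd;q)_\infty$ from \eqref{eq:sum} in the measure. Since $\overline{q/\sd}=\scc$, this gives the first density. The second follows by reflection.
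\end{proof}

Summation formulas of the type \eqref{eq:sum} are known, see \cite{KSB,KR}. What is new here is their interpretation as Racah coefficients.

\begin{rem}
Theorem \ref{thm:+-+} identifies the $q$-analogue of the Wilson function transform of type I that was asked for in \cite{Gr06}. It has the kernel and the weight of the Askey-Wilson function transform with a \emph{negative} parameter $t$, whereas $\pi^+\tensor\pi^P\tensor\pi^-$ gives a positive $t$.

The infinite series of mass points comes from the strange series, and it lies on the negative axis. In the formal limit $q\uparrow1$ with $\nu=q^{i\rho}$, these points disappear and the theta functions in $H$ become constant. What remains is the weight of the Wilson transform of type I. With $\la=q^{i\tau}$ the dual parameters have the exponents $\ka_1\pm i\tau$, $\ka_2+\ka_3-\hf$ and $\ka_3-\ka_2+\hf$, which are the Wilson parameters of \cite[\S4]{Gr06}.
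\end{rem}

\end{document}
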